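# Smaller fields for maximally recoverable local reconstruction codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the best known field sizes for maximally recoverable local reconstruction codes (MR LRCs) at both ends of the range of the number $h$ of global parities.

At the upper end, codes of dimension $k$, with groups of size $r$ and $a$ local parities, exist over fields of size $n^{O((k-r+2a)^3)}$. This is polynomial whenever $a$ and $k-r$ are bounded. Apart from the case $a=1$, $k=r$, previous bounds were exponential in $r$.

At the lower end, let $r=n^{o(1)}$. For fixed odd $h\ge7$ we lower the best exponent of $n$ in characteristic two from $h-1$ to $h-3/2$. For $h=7$ we lower the best exponent over all fields from $31/6$ to $5$.

## 1. Introduction

Let $n=gr$ and $k=g(r-a)-h$, and split $n$ coordinates into $g$ groups of size $r$. Call a set of coordinates *admissible* if it has size $k$ and meets each group in at most $r-a$ coordinates. A linear $[n,k]$ code is an *MR $(n,r,h,a)$-LRC* if

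- its restriction to each group is an $[r,r-a]$ MDS code, and
- every admissible set is an information set.

Equivalently, the code has $a$ parity checks on each group and $h$ global checks, and it corrects $a$ erasures in every group together with any $h$ further erasures.

The definition requires $k\ge r-a$, that is, $h\le(g-1)(r-a)$. At equality a Reed–Solomon code works, so we assume $k>r-a$. The problem is to minimize the field size $\ell$.

### 1.1 Previous results

The main theorem of Guruswami, Jin and Xing [GJX] gives several bounds. These include $\max\{\tilde O(g),(2r)^{h+a}\}^{\min\{h,g\}}$, bounds in characteristic two, and the low-rate bound $2^{\min\{rk,n\}}$ for $r\ge\log n$. The strongest results I know of are the following; see also the survey [BG].

**General parameters.** Martínez-Peñas and Kschischang [MK], Cai, Miao, Schwartz and Tang [CMST], and Gopi and Guruswami [GG] obtain
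$$\ell\le O(\max\{g,r\})^{\min\{h,\,r-a\}}. \tag{1}$$
There are refinements for $a=1$ in [GG]. For few groups, Dhar and Gopi [DG] obtain $O(n)^{h+(g-1)a-\lceil h/g\rceil}$.

**Fixed $h$ and small $r$.** For $r=o(\log n/\log\log n)$, Liu and Xing [LX] obtain $n^{h-2+1/(h-1)+o(1)}$. They use the linear codes of Yekhanin and Dumer [YD], which need characteristic greater than $h-2$. For $h=5$ they obtain exponent $3$ from codes of Dumer [D]. In characteristic two, for $h\ge7$ and $r-a\ge h-1$, the best exponent is $h-1$ [GHJY, LX].

**Dimension close to the locality.** For $a=1$ and $k=r$, Barg, Chen and Tamo [BCT] obtain polynomial field size. For all other fixed values of $a$ and $k-r$, the known bounds are $g^{\Omega(r)}$.

### 1.2 New results

**Theorem 1.** *Write $k=r-a+j$ and put $\gamma=a+j-1$. For all parameters there is an MR $(n,r,h,a)$-LRC over a field of size $n^{O(\gamma^3)}$, where the implied constant is absolute.*

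Here $j=(g-1)(r-a)-h$ is the distance from $h$ to its largest possible value. Theorem 1 improves the general bounds whenever $\gamma\le r/2$ and $\gamma^3\log n=o(r\log g)$. For example, with two groups, $a=1$ and $k=n/2+1$, the field size drops from $2^{\Omega(n)}$ to $n^{O(1)}$.

**Theorem 2.** *There is an MR $(n,r,h,a)$-LRC over a field of characteristic two and size*

*(a) $\ell\le r^{O(h^3)}g^{\,h-3/2}$, if $h\ge3$ is odd;*

*(b) $\ell\le r^{O(1)}g^5$, if $h=7$.*

In the table below, the last two rows assume $r=n^{o(1)}$ and $r-a\ge h-1$.

| Regime | Best previous bound | This paper |
|---|---|---|
| $a,j$ fixed, $(a,j)\ne(1,1)$ | $g^{\Omega(r)}$ | $n^{O(1)}$ |
| fixed odd $h\ge9$, characteristic two | $n^{h-1+o(1)}$ | $n^{h-3/2+o(1)}$ |
| $h=7$, best over all fields | $n^{31/6+o(1)}$ | $n^{5+o(1)}$ |

Theorem 2 follows from a result on linear codes of fixed distance, stated here in terms of parity-check columns.

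**Theorem 3.** *Let $s$ be a prime power. There are $g$ vectors, any $h$ of which are linearly independent, in an $\mathbb F_s$-vector space $W$ with*

*(a) $|W|\le s^{O(h^2)}g^{\,h-3/2}$, if $h\ge3$ is odd;*

*(b) $|W|\le s^{91}g^5$, if $h=7$ and $3\nmid s$.*

Yekhanin [Y] recently reached exponent $h-2$ with *nonlinear* codes of distance $h+1$. The reduction to MR LRCs needs linear codes.

**Scope.** These results do not improve (1) in every regime. Indeed, (1) is optimal when $a$ and $h\le a+2$ are fixed and $r=\Theta(\sqrt n)$ [GGY]. For fixed $h\ne7$, I do not improve the exponent of [LX] when the characteristic is unrestricted. Theorems 1, 2(a) and 3(a) are probabilistic existence results, while 2(b) and 3(b) are explicit. Constants are not optimized.

## 2. Proof of Theorem 1

We use a polynomial evaluation code of the type introduced by Tamo and Barg [TB]. Each maximal minor is a Vandermonde determinant times a factor that depends only on $\gamma$ power sums of the evaluation points. We place the points so that the exponentially many admissible sets produce only $n^{O(\gamma^3)}$ different factors. Enough randomness remains to make all these factors nonzero.

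Put $b=6\gamma+3$ and $w=4b$. If $r<w$, then (1) already gives field size $n^{O(\gamma)}$. So assume $r\ge w$. We construct the code over $\mathbb F_p$ for any prime
$$p\ge n^{500\gamma^3},$$
which suffices by Bertrand's postulate. Note that $aj\le\gamma^2$.

### 2.1 The code and its minors

Consider the set of $k$ exponents
$$E=\{0,\dots,r-a-1\}\cup\{r,\dots,r+j-1\}.$$
Let $s_\lambda$ be the Schur polynomial of the rectangular partition $\lambda=(a^j)$. We use four standard facts [Mac, Chapter I].

**(S1)** The bialternant formula gives
$$\det(x_\nu^e)_{e\in E,\ \nu\in[k]}=\pm\, s_\lambda(x_1,\dots,x_k)\prod_{\mu<\nu}(x_\mu-x_\nu).$$

**(S2)** By the dual Jacobi–Trudi identity, $s_\lambda$ is an integer polynomial in the first $a+j-1=\gamma$ elementary symmetric polynomials. Newton's identities therefore give
$$s_\lambda=\Theta(\pi_1,\dots,\pi_\gamma),\qquad \pi_e=\sum_\nu x_\nu^e.$$
The polynomial $\Theta$ has coefficients in $\mathbb Z[1/\gamma!]$ and does not depend on the number of variables. It is homogeneous of degree $aj$ when $\pi_e$ has weight $e$.

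**(S3)** The hook-content formula gives the polynomial identity
$$\Theta(M,\dots,M)=\frac1H\prod_{\mu=1}^{j}\prod_{\nu=1}^{a}(M+\nu-\mu),$$
where $H$ is a product of positive integers at most $\gamma$. In particular, $\Theta$ is nonzero modulo $p$.

**(S4)** If the $x_\nu$ are nonnegative integers and at least $j$ of them are positive, then
$$0<s_\lambda(x)\le\Big(\sum_\nu x_\nu\Big)^{aj}.$$
Indeed, Schur polynomials have nonnegative coefficients, and $s_\lambda$ contains the monomial $(x_1\cdots x_j)^a$. Also, $\pi_1^{aj}$ is a positive integer combination of all Schur polynomials of degree $aj$.

**Lemma 4.** *Let $x_{i,\tau}\in\mathbb F_p$, for $(i,\tau)\in[g]\times[r]$, be distinct. Suppose that*

1. *$\sum_{\tau}x_{i,\tau}^e=0$ for all $i\in[g]$ and $1\le e\le\gamma$;*
2. *$s_\lambda\big((x_{i,\tau})_{(i,\tau)\in S}\big)\ne0$ for every admissible $S$.*

*Then the evaluations of the monomials $X^e$, $e\in E$, generate an MR $(n,r,h,a)$-LRC.*

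*Proof.* By (S1), every admissible set is an information set.

By condition 1 and Newton's identities, $\prod_\tau(X-x_{i,\tau})=X^r-R_i(X)$ with $\deg R_i\le r-\gamma-1=r-a-j$. For $0\le m<j$, the monomial $X^{r+m}$ therefore agrees on group $i$ with $X^mR_i$, which has degree at most $r-a-1$. Thus the restriction to each group is the $[r,r-a]$ Reed–Solomon code. ∎

### 2.2 The evaluation points

Choose $t_0,t_1,t_2,u,v,z_1,\dots,z_w$ independently and uniformly from $\mathbb F_p$. Define
$$y_i=t_0+t_1i+t_2i^2,\qquad
\zeta_\tau=\begin{cases}z_\tau,&1\le\tau\le w,\\ u+\tau v,&w<\tau\le r,\end{cases}
\qquad x_{i,\tau}=y_i\zeta_\tau .$$
We condition on the event
$$\mathcal E:\qquad \sum_{\tau=1}^r\zeta_\tau^e=0\quad\text{for }1\le e\le\gamma .$$
This event implies condition 1 of Lemma 4. It does not involve $t=(t_0,t_1,t_2)$.

Call an array $(m_{\tau,e})_{\tau\in[w],\,e\in[\gamma]}$ over $\mathbb F_p$ *spread* if, for every $e$ and every $m\in\mathbb F_p$, at least $b$ indices $\tau$ have $m_{\tau,e}\ne m$.

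**Lemma 5.** *We have $\Pr[\mathcal E]\ge\frac12p^{-\gamma}$, and the following hold.*

*(a) Let $T\subseteq[w]$ have size $b$. If $P$ is a nonzero polynomial of degree at most $D$ in the variables other than $(z_\tau)_{\tau\in T}$, then $\Pr[P=0\mid\mathcal E]\le4D/p$.*

*(b) Let $(m_{\tau,e})$ be spread, and put $Y_e=\sum_{\tau\le w}m_{\tau,e}z_\tau^e+f_e(u,v)$ for arbitrary functions $f_e$. Then $\Pr[\Theta(Y_1,\dots,Y_\gamma)=0\mid\mathcal E]\le4aj/p$.*

*Proof.* We use Weil's bound [LN, Theorem 5.38]. For a nontrivial additive character $\chi$ and $f\in\mathbb F_p[X]$ with $1\le\deg f\le\gamma$, it gives
$$|\mathbb E_z\,\chi(f(z))|\le(\gamma-1)p^{-1/2}\le p^{-1/3}.$$

Fix $T$ of size $b$. Each nontrivial Fourier coefficient of the random vector $(\sum_{\tau\in T}z_\tau^e)_{e\in[\gamma]}$ is a product of $b$ such averages. Its absolute value is thus at most $p^{-b/3}=p^{-2\gamma-1}$. By Fourier inversion, the vector takes each value with probability between $\frac12p^{-\gamma}$ and $2p^{-\gamma}$.

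Hence, for any fixed values of the other variables, the probability of $\mathcal E$ lies in this interval. This gives the lower bound on $\Pr[\mathcal E]$. It also gives $\Pr[P=0\mid\mathcal E]\le4\Pr[P=0]$, so (a) follows from the Schwartz–Zippel lemma.

For (b), fix $u,v$ and consider the random vector
$$\Big(\sum_{\tau\le w}z_\tau^e,\ \sum_{\tau\le w}m_{\tau,e}z_\tau^e\Big)_{e\in[\gamma]}\in\mathbb F_p^{2\gamma}.$$
Its Fourier coefficient at $(\alpha,\beta)\ne0$ is
$$\prod_{\tau\le w}\mathbb E_z\,\chi\Big(\sum_e(\alpha_e+\beta_em_{\tau,e})z^e\Big).$$
Choose $e$ with $(\alpha_e,\beta_e)\ne(0,0)$. Since the array is spread, $\alpha_e+\beta_em_{\tau,e}\ne0$ for at least $b$ indices $\tau$. The coefficient therefore has absolute value at most $p^{-2\gamma-1}$, and the vector takes each value with probability at most $2p^{-2\gamma}$.

The polynomial $\Theta$ has at most $aj\,p^{\gamma-1}$ zeros in $\mathbb F_p^\gamma$. So $\Pr[\mathcal E\text{ and }\Theta(Y)=0]\le2aj\,p^{-\gamma-1}$. Dividing by $\Pr[\mathcal E]$ proves (b). ∎

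### 2.3 A single minor rarely vanishes

For admissible $S$, define the polynomials
$$\pi_e(S)=\sum_{(i,\tau)\in S}y_i^e\zeta_\tau^e,\qquad
F_S(t;u,v,z)=\Theta\big(\pi_1(S),\dots,\pi_\gamma(S)\big).$$
By (S2), $F_S$ is the quantity in condition 2 of Lemma 4. It has degree at most $aj$ in $t$, and degree at most $aj$ in $(u,v,z)$.

**Lemma 6.** *For every admissible $S$, $\Pr[F_S=0\mid\mathcal E]\le5aj/p$.*

*Proof.* It suffices to find $t^*\in\mathbb F_p^3$, depending only on $S$, such that
$$\Pr[F_S(t^*;u,v,z)=0\mid\mathcal E]\le4aj/p. \tag{2}$$
Outside this event, $F_S(\,\cdot\,;u,v,z)$ is a nonzero polynomial. It then vanishes at the independent uniform point $t$ with probability at most $aj/p$.

For $\tau\in[w]$, let $S_\tau=\{i:(i,\tau)\in S\}$. There are three cases.

*Case 1: there are $i_0$ and a set $T\subseteq[w]$ of size $b$ with $S_\tau=\{i_0\}$ for all $\tau\in T$.*

Choose $t^*$ so that $y_i=(i-i_0)^2$. Since $y_{i_0}=0$, the polynomial $F_S(t^*;u,v,z)$ does not involve $z_\tau$ for $\tau\in T$.

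Evaluate it at $u=1$, $v=0$ and $z_\tau=1$ for all $\tau$. The result is $s_\lambda$ evaluated at the $k$ integers $(i-i_0)^2$, for $(i,\tau)\in S$. By admissibility, at least $k-(r-a)=j$ of these are positive. By (S4), the value is a positive integer at most $(kg^2)^{aj}\le n^{3\gamma^2}<p$.

The polynomial is therefore nonzero modulo $p$, and Lemma 5(a) gives (2). This use of convexity plays the role of the Behrend-type sets in [BCT].

*Case 2: there are an integer $m\ne1$ and a set $T\subseteq[w]$ of size $b$ with $|S_\tau|=m$ for all $\tau\in T$.*

Choose $t^*$ so that $y_i=1$ for all $i$. On $\mathcal E$, the value $F_S(t^*;u,v,z)$ equals that of the polynomial
$$P=\Theta\Big(\big(\pi_e(S)-m\textstyle\sum_{\tau=1}^r\zeta_\tau^e\big)_{e\in[\gamma]}\Big).$$
This polynomial has degree at most $aj$ and does not involve $z_\tau$ for $\tau\in T$.

At $u=1$, $v=0$ and $z_\tau=1$, its value is $\Theta(M,\dots,M)$ with $M=k-mr$. If $m=0$, then $M=k\ge j$. If $m\ge2$, then $M\le j-a-r\le-a$, because $r\ge w\ge j$.

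In both cases every factor $M+\nu-\mu$ in (S3) is a nonzero integer. Since $m\le g$, its absolute value is less than $2n<p$. Thus $P$ is nonzero modulo $p$, and Lemma 5(a) gives (2).

*Case 3: neither previous case applies.*

We choose $t^*$ so that the array $m_{\tau,e}=\sum_{i\in S_\tau}y_i^e$ is spread. Then Lemma 5(b) gives (2).

Suppose first that at least $2b$ of the sets $S_\tau$ are singletons. Take $y_i=i$, so that $m_{\tau,e}=i^e$ when $S_\tau=\{i\}$. The numbers $1^e,\dots,g^e$ are distinct modulo $p$. Since Case 1 fails, each value occurs at fewer than $b$ of these indices, so the array is spread.

Otherwise, at least $2b$ of the $w=4b$ sets are not singletons. Take $y_i=1$, so that $m_{\tau,e}=|S_\tau|\le g<p$. Since Case 2 fails, each value occurs at fewer than $b$ of these indices. Again the array is spread. ∎

### 2.4 The union bound

Define the *signature* of $S$ to be the list of integers
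$$\sum_{i\in S_\tau}i^\alpha\quad(\tau\in[w]),\qquad\qquad
\sum_{(i,\tau)\in S,\ \tau>w}i^\alpha\tau^\beta,$$
for $0\le\alpha\le2\gamma$ and $0\le\beta\le\gamma$. Expanding $(t_0+t_1i+t_2i^2)^e$ and $(u+\tau v)^e$ shows that the signature determines the polynomials $\pi_1(S),\dots,\pi_\gamma(S)$. Hence it determines $F_S$.

A signature has $(2\gamma+1)(w+\gamma+1)\le114\gamma^2$ entries. Each lies between $0$ and $n^{2\gamma+1}$, so it has at most $n^{4\gamma}$ possible values. There are therefore at most $n^{456\gamma^3}$ distinct polynomials $F_S$.

It remains to check that the points are distinct. The linear forms $y_i$ are pairwise nonproportional, as are the linear forms $\zeta_\tau$, and the two families use disjoint variables. So for $(i,\tau)\ne(i',\tau')$, the difference $y_i\zeta_\tau-y_{i'}\zeta_{\tau'}$ is a nonzero quadratic polynomial. It involves at most two of the variables $z_1,\dots,z_w$. By Lemma 5(a), it vanishes with conditional probability at most $8/p$.

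Conditioned on $\mathcal E$, the hypotheses of Lemma 4 thus fail with probability at most
$$\frac{5aj\,n^{456\gamma^3}+4n^2}{p}<1 .$$
This proves Theorem 1. ∎

## 3. Proofs of Theorems 2 and 3

We use Moore's criterion [LN, Lemma 3.51]: the square matrix $(\omega_v^{q^i})_{0\le i<e,\ v\in[e]}$ is invertible if and only if $\omega_1,\dots,\omega_e$ are linearly independent over $\mathbb F_q$.

### 3.1 Reduction to linear codes

The following reduction is a form of those in [GHJY, GYBS, LX].

**Lemma 7.** *Let $q\ge r$ be a prime power and let $s=q^h$. Suppose an $\mathbb F_s$-space $W$ contains vectors $w_1,\dots,w_g$ such that any $h$ or fewer of them are independent. Then there is an MR $(n,r,h,a)$-LRC over the field of size $|W|$.*

*Proof.* Identify $W$ with the field of size $|W|$, as an $\mathbb F_s$-space. Choose distinct $\alpha_1,\dots,\alpha_r\in\mathbb F_q$, and use the local checks $(\alpha_\tau^e)_{0\le e<a,\ \tau\in[r]}$ in each group. Put
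$$\beta_\tau=(\alpha_\tau^a,\dots,\alpha_\tau^{a+h-1})\in\mathbb F_q^h\cong\mathbb F_s.$$
Give coordinate $(i,\tau)$ the global check column $\big((\beta_\tau w_i)^{q^e}\big)_{0\le e<h}$.

Suppose group $i$ has $a+h_i$ erasures, where $h_i\ge0$ and $\sum_i h_i=h$. The vectors supported on the erasures of group $i$ that satisfy its local checks have a basis of $h_i$ vectors with entries in $\mathbb F_q$.

The map $c\mapsto\beta(c)=\sum_\tau c_\tau\beta_\tau$ is injective on their $\mathbb F_q$-span. Indeed, a vector in its kernel has weight at most $a+h$ and satisfies $a+h$ Vandermonde checks.

At most $h$ groups have $h_i>0$. The $h$ elements $\beta(c)w_i$ obtained from all these basis vectors are therefore independent over $\mathbb F_q$. Applying the global checks to the basis vectors gives the Moore matrix of these elements, which is invertible. So no nonzero codeword is supported on the erasures. ∎

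Take $q$ to be a power of two with $r\le q<2r$. Then Lemma 7 shows that Theorem 3 implies Theorem 2.

### 3.2 Quadratic checks

Let $K=\mathbb F_{s^{2d}}$ and let $\sigma$ be the automorphism $x\mapsto x^s$. Define
$$Q_t(x)=\big(x\,\sigma^{d+i}(x)\big)_{0\le i\le t}.$$
The entry with $i=0$ lies in $\mathbb F_{s^d}$. Thus $Q_t$ takes values in an $\mathbb F_s$-space of size $|K|^{t+1/2}$.

Dumer [D] used checks of this kind for distances five and six. The next lemma is the standard rank-metric argument for them.

**Lemma 8.** *Let $\omega_1,\dots,\omega_e\in K$ be independent over $\mathbb F_s$, with $e\le2t+1$. Let $x_\nu=\sum_u\Lambda_{\nu u}\omega_u$ with $\Lambda_{\nu u}\in\mathbb F_s$. If $\sum_\nu c_\nu Q_t(x_\nu)=0$ with $c_\nu\in\mathbb F_s$, then*
$$G_{uv}:=\sum_\nu c_\nu\Lambda_{\nu u}\Lambda_{\nu v}=0\qquad\text{for all }u,v.$$

*Proof.* Applying $\sigma^{d-i}$ to $\sum_\nu c_\nu x_\nu\sigma^{d+i}(x_\nu)=0$ gives the same equation with $-i$ in place of $i$. Hence
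$$\sum_v\Big(\sum_uG_{uv}\omega_u\Big)\sigma^{d+i}(\omega_v)=0\qquad\text{for }-t\le i\le t.$$
There are at least $e$ consecutive values of $i$. Moore's criterion gives $\sum_uG_{uv}\omega_u=0$ for each $v$, and so $G=0$. ∎

We also use the fact that a totally isotropic subspace for a nondegenerate symmetric bilinear form on $\mathbb F_s^m$ has dimension at most $m/2$. This holds in every characteristic.

### 3.3 Proof of Theorem 3(a)

Write $h=2t+1$. Choose $d\ge1$ minimal with $|K|=s^{2d}\ge2g$, so that $|K|\le2s^2g$. A *relation* is a nonzero function $c:K\to\mathbb F_s$, supported on at most $h$ points, with $\sum_xc(x)Q_t(x)=0$.

Suppose a relation has support $x_1,\dots,x_m$, spanning an $\mathbb F_s$-space of dimension $e$. Let $\Lambda$ be the $m\times e$ matrix of coordinates of these points in a basis of that space. By Lemma 8, the $e$ independent columns of $\Lambda$ span a totally isotropic subspace for the form $\operatorname{diag}(c(x_1),\dots,c(x_m))$. Thus
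$$e\le\lfloor m/2\rfloor\le t.$$
A relation is therefore specified by $t$ spanning vectors, $h$ points of their span, and $h$ coefficients. So there are at most $s^{(t+1)h}|K|^t$ relations.

Let $U$ be an $\mathbb F_s$-space of size $s^{(t+1)h+1}|K|^{t-1}$, and let $\psi:K\to U$ be a uniformly random function. Each relation satisfies $\sum_xc(x)\psi(x)=0$ with probability $1/|U|$. Hence, for some $\psi$, at most $|K|/s\le|K|/2$ relations do so.

Delete one support point from each of these relations. At least $g$ points $x$ remain, and no $h$ or fewer of their vectors $(Q_t(x),\psi(x))$ are dependent. These vectors lie in a space of size
$$|K|^{t+1/2}|U|=s^{(t+1)h+1}|K|^{h-3/2}\le s^{O(h^2)}g^{\,h-3/2}.$$
This proves Theorem 3(a). ∎

### 3.4 Proof of Theorem 3(b)

Choose $f\ge1$ minimal with $s^{18f}\ge g$. Let $F=\mathbb F_{s^{2f}}$, and let $K$ be its extension of degree $10$. In the notation of Section 3.2, $d=10f$.

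**A set with no five collinear points.** The use of norm forms to exclude collinear supports comes from [D, YD]. Let $F_i$ be the extension of $F$ of degree $i$, with norm $N_i:F_i\to F$. Identify $K$ with $F_1\times F_2\times F_3\times F_4$ as an $F$-space, and put
$$X=\{(\xi_1,\xi_2,\xi_3,\xi_4):\ N_1(\xi_1)+N_2(\xi_2)+N_3(\xi_3)+N_4(\xi_4)=0\}.$$
Since $N_1$ is the identity, $|X|=|F|^9\ge g$.

Consider an affine $F$-line with direction $(\eta_1,\dots,\eta_4)$, and let $i$ be the largest index with $\eta_i\ne0$. On this line, the equation of $X$ is a polynomial of degree $i$ with leading coefficient $N_i(\eta_i)\ne0$. Thus every affine $F$-line contains at most four points of $X$. The same follows for affine $\mathbb F_s$-lines.

**The vectors.** For $x\in X$, put
$$\phi(x)=\big(1,\ x,\ Q_2(x),\ x^3\big).$$
These vectors lie in an $\mathbb F_s$-space of size
$$s|K|^{9/2}=s|X|^5\le s^{91}g^5.$$

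Suppose $\sum_{\nu=1}^mc_\nu\phi(x_\nu)=0$, with $1\le m\le7$, distinct $x_\nu\in X$, and nonzero $c_\nu\in\mathbb F_s$. We derive a contradiction in three steps.

**Step 1: the support is planar.** Put $x'_\nu=x_\nu-x_1$. We have $\sum c_\nu=0$, so $m\ge2$. We also have $\sum c_\nu x'_\nu=0$. Together these two equations give
$$\sum_\nu c_\nu Q_2(x'_\nu)=\sum_\nu c_\nu Q_2(x_\nu)=0.$$

The nonzero vectors $x'_2,\dots,x'_m$ are dependent over $\mathbb F_s$, so their span has dimension $e$ with $1\le e\le m-2\le5$. Choose a basis $\omega_1,\dots,\omega_e$ of this span. Let $\Lambda_\nu\in\mathbb F_s^e$ be the coordinate vector of $x'_\nu$, and let $\Lambda$ be the matrix with these rows. The equations above and Lemma 8 give
$$\sum_\nu c_\nu P(\Lambda_\nu)=0 \tag{3}$$
for every polynomial $P$ of degree at most two.

Since $\Lambda_1=0$, the columns of $\Lambda$ and the all-ones vector are independent. By (3), they span a totally isotropic subspace for $\operatorname{diag}(c_\nu)$. Thus $2(e+1)\le m\le7$. So $e\le2$, and $m\ge6$ if $e=2$.

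**Step 2: equation (3) holds for cubics.** By (3), $\sum c_\nu(x'_\nu)^2=0$. Hence $\sum c_\nu(x'_\nu)^3=\sum c_\nu x_\nu^3=0$. If $e=1$, this proves the claim.

If $e=2$, put $\theta=\omega_2/\omega_1$ and $T_i=\sum_\nu c_\nu\Lambda_{\nu1}^{3-i}\Lambda_{\nu2}^{i}$. Then
$$T_0+3T_1\theta+3T_2\theta^2+T_3\theta^3=0.$$
We have $\theta\notin F$, since otherwise the $m\ge6$ points would lie on one $F$-line.

Every element of $K$ of degree at most three over $\mathbb F_s$ lies in $F$, because $\mathbb F_{s^2}\subseteq F$ and $3\nmid[K:F]$. So $\theta$ has degree at least four over $\mathbb F_s$. As the characteristic is not three, all the $T_i$ vanish. This proves the claim.

**Step 3: a cubic isolates one point.** View the $\Lambda_\nu$ as points of an affine plane over $\mathbb F_s$. The lines through $\Lambda_1$ split the other points, of which there are at most six, into classes of size at most three.

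List these points class by class. Pair the $i$th point with the $(i+3)$rd whenever both exist. Paired points lie in different classes, so the line through them misses $\Lambda_1$. Through each unpaired point, choose any line that misses $\Lambda_1$.

We have used at most three lines. The product of their equations has degree at most three and vanishes at every $\Lambda_\nu$ except $\Lambda_1$. By Step 2, equation (3) applies and forces $c_1=0$, a contradiction.

This proves Theorem 3(b), and completes the proof of Theorem 2. ∎
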